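\documentclass{llncs}
\usepackage{amsmath,amssymb}
\def\epsilon{\varepsilon}
\DeclareMathOperator*{\opt}{\mathsf{opt}}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}

\begin{document}
\sloppy
\title{Tight Bounds for Approximating Optimal Control in Continuous-Time Markov Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study how fast near-optimal control for time-bounded reachability can be computed in continuous-time Markov decision processes (CTMDPs) and games. For a normed game of size $m$, time bound $T$ and precision $\pi$, the best worst-case dependence on the precision so far is the $m^{O(1)}T(T/\pi)^{1/4}$ bound of Fearnley, Rabe, Schewe, and Zhang. For every $k\ge1$ we compute values and positional strategies in time $m^{1+k(k-1)/(2k+4)}\,T\,(T/\pi)^{1/(k+2)}$, up to an arbitrarily small power of $mT/\pi$. For $T=1$ this trade-off is optimal at every precision $\pi=m^{-y}$: there are CTMDPs in which every $\pi$-optimal positional strategy has as many switching points as the best of these bounds. Letting $k$ grow gives time $m^{O(1)}T(T/\pi)^{o(1)}$ in the sense of Theorem~\ref{thm:general}. At polynomial precision and $T=1$, the running time is at most $m^{O(1)}2^{\sqrt{2\log m\log(1/\pi)}}$, and the Strong Exponential Time Hypothesis implies that the constant $2$ cannot be lowered, even for computing the value alone.
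\end{abstract}

\section{Introduction}

Continuous-time Markov decision processes (CTMDPs) describe systems in which random delays interact with the choices of a controller. Continuous-time Markov games add an adversary. The basic step in model checking these systems is the \emph{time-bounded reachability} problem: find the optimal probability of reaching a goal within time $T$, along with strategies that achieve it. We consider late schedulers, which may revise their action at any moment.

Optimal strategies exist and switch finitely often~\cite{Miller,RS}, but exact threshold questions are only known to be decidable under Schanuel's conjecture~\cite{MSS}. One therefore works to a precision $\pi$. First-order discretisation needs $O(T^2/\pi)$ steps~\cite{NZ}. The methods of Buchholz and Schulz~\cite{BS}, Butkova et al.~\cite{BHHK}, and Butkova and Fox~\cite{BF} adapt their effort to the instance, and are often much faster in practice.

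To our knowledge, the best worst-case bounds are still those of Fearnley, Rabe, Schewe, and Zhang~\cite{FRSZ}. Their $\epsilon$-nets of level $k$ apply $k$ Picard iterations on each interval of a fixed grid with $T(T/\pi)^{1/k}$ intervals. They give algorithms for $k\le4$. Higher levels require roots of polynomials of higher degree, and their bound on the number of pieces grows by a factor of order $k|L||\Sigma|^2$ per level, where $L$ and $\Sigma$ are the sets of locations and actions. Roots can be approximated numerically, so the real question is how much of this growth is unavoidable.

\paragraph{\bf Our contribution.}
We determine the trade-off between the size $m$ of the game and the precision. Our algorithm also uses Picard iteration, but each location has its own grid, which is rebuilt after every iteration. Its cost is governed by the number of polynomial pieces needed to approximate the true value function, and most of our work goes into bounding this number. Table~\ref{tbl} shows the resulting running times (Theorems~\ref{thm:three} and~\ref{thm:main}). Since $m\le|L|^2|\Sigma|$, they also improve the earlier bounds with exponents $1/3$ and $1/4$.

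\begin{table}
\begin{center}
\begin{tabular}{c||c|c|c|c|c|c}
Exponent $\alpha$ & $1/2$ & $1/3$ & $1/4$ & $1/5$ & $1/6$ & $1/(k+2)$\\
\hline\hline
$\epsilon$-nets~\cite{FRSZ} & $\;m\;$ & $\;|L|^2|\Sigma|^4\;$ & $\;|L|^3|\Sigma|^6\;$ & -- & -- & --\\
\hline
Adaptive nets & $m$ & $m$ & $m^{5/4}$ & $\;m^{8/5}\;$ & $\;m^2\;$ & $\;m^{1+k(k-1)/(2k+4)}$
\end{tabular}
\end{center}
\caption{The factor that multiplies $T(T/\pi)^\alpha$ in the running time. We omit logarithmic factors and, for $\alpha<1/3$ in the last row, an arbitrarily small power of $mT/\pi$.}
\label{tbl}
\end{table}

For $T=1$ and $\pi=m^{-y}$, the best entry of the table is $m^{1+\omega(y)}$, where
\begin{equation}\label{eq:omega}
\omega(y)=\min_{k\ge1}\frac{y+k(k-1)/2}{k+2}.
\end{equation}
We prove that this exponent is exact for every $y>0$: already in acyclic CTMDPs, a $\pi$-optimal positional strategy may need $\Omega(m^{1+\omega(y)})$ switching points (Theorem~\ref{thm:lower}). More generally, for $2\log m\le\log(1/\pi)\le m$ the cost of constructing a strategy is $2^{\Theta(\sqrt{\log m\log(1/\pi)})}$ (Theorems~\ref{thm:general} and~\ref{thm:lower}). These lower bounds are unconditional. We also give a conditional lower bound for the value alone (Theorem~\ref{thm:seth}), and show that the exponent of $T$ is optimal up to $O(1/k)$ (Theorem~\ref{thm:time}).

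Several ingredients come from earlier work. The iteration and the separation of step error from global error follow~\cite{FRSZ}. Adaptive bisection is a standard tool of nonlinear approximation~\cite{DeVore}. Our key lemma extends the near-linear Davenport--Schinzel bounds for envelopes~\cite{Davenport,SA} to functions that may cross arbitrarily often. The lower bounds compose sawtooth functions, as in depth separations for neural networks~\cite{Telgarsky}, and embed a signed dynamical system in a CTMDP, as was done for linear systems in~\cite{MSS}.

\section{Preliminaries}

\begin{definition}
A \emph{normed Markov game} has a finite set $L$ of locations, each owned by the reachability player or the safety player, a non-empty finite set $\Sigma(l)$ of actions for each location $l$, rational rates $\bR(l,a,l')\ge0$ with $\sum_{l'}\bR(l,a,l')=1$ for all $a\in\Sigma(l)$, an initial distribution $\nu$, and a goal region $G\subseteq L$. Its \emph{size} $m$ is the number of non-zero rates. It is a \emph{CTMDP} if one player owns all locations.
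\end{definition}

A general game with maximal exit rate $\lambda$ becomes normed if we add self-loops and replace $T$ by $\lambda T$~\cite{FRSZ}. The reachability player maximises, and the safety player minimises, the probability of being in $G$ at the deadline. If $G$ is absorbing, this is the probability of reaching $G$ in time. We assume $m\ge2$, $T\ge1$ and $\pi\le1/2$. Logarithms have base two, and $\|\cdot\|$ is the maximum norm.

\subsubsection{Schedulers and Strategies}
Throughout, $t$ is the time that \emph{remains} until the deadline. A \emph{positional strategy} $\sigma$ picks an action $\sigma(l,t)$ for each location $l$ of its player, and is piecewise constant in $t$. It is represented by one list of switching points and actions per location. Its \emph{number of switching points} is the total over all locations. A strategy is \emph{$\pi$-optimal} if, from $\nu$ and against every opponent, it guarantees the value up to $\pi$. The strategies we compute do so from every location.

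\subsubsection{Characterisation of $f$}
For $x\in\mathbb R^L$ put
\[
\bQ_{l,a}x=\sum_{l'}\bR(l,a,l')x(l')-x(l),\qquad \Phi(x)(l)=\opt_{a\in\Sigma(l)}\bQ_{l,a}x,
\]
where $\opt$ is $\max$ for the reachability player and $\min$ for the safety player. The vector $f(t)$ of optimal probabilities solves $\dot f=\Phi(f)$, where $f(0)$ is the indicator vector of $G$. If one player fixes $\sigma$, the outcome $f^\sigma$ against a best response solves $\dot f^\sigma=\Phi^\sigma_t(f^\sigma)$, where $\Phi_t^\sigma$ uses the action $\sigma(l,t)$ in that player's locations~\cite{Miller,RS,FRSZ}. The maps $\bQ_{l,a}$ and $\Phi$ are $2$-Lipschitz.

\section{Approximating Optimal Control with Adaptive Nets}

In this section we fix a normed game. We first give an algorithm whose cost depends on how well solutions of $\dot x=\Phi(x)$ can be approximated by piecewise polynomials, and then bound this quantity. Proofs that do not appear in the text are in the appendix.

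\subsection{Step Error and Global Error}

Errors add up over time, but are never amplified.

\begin{lemma}\label{lem:stab}
Let $\Phi_t$ be $\Phi$ or $\Phi^\sigma_t$, and let $\dot u=\Phi_t(u)$. Let $v$ be absolutely continuous apart from finitely many jumps of total norm at most $\mu$. Then
\[
\|u(t)-v(t)\|\le\|u(0)-v(0)\|+\mu+\int_0^t\|\dot v(s)-\Phi_s(v(s))\|\,ds .
\]
\end{lemma}

Comparing with the constant solution $1/2$ shows that solutions starting in $[0,1]^L$ stay there. We call such a solution $x$ of $\dot x=\Phi(x)$ on $[0,1]$ a \emph{trajectory}. It satisfies $\|\dot x\|\le1$, and $\dot x$ is $2$-Lipschitz. Hence, for each $l$, the \emph{qualities} $q_a(t)=\bQ_{l,a}x(t)$ have $4$-Lipschitz derivatives, and $\dot x(l,\cdot)=\opt_a q_a$.

We count bit operations, and assume that $T$ and the rates are binary fractions with $O(\log(mT/\pi))$ digits. Longer rates can be rounded down, with the remainder moved to a self-loop. This at most doubles $m$ and, by Lemma~\ref{lem:stab}, changes $f$ and every $f^\sigma$ by at most $\pi/4$. To \emph{solve} a game is to compute $f(T)$ up to $\pi$ and $\pi$-optimal positional strategies for both players.

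\subsection{Adaptive Nets}

An \emph{$(N,d,\eta)$-net} for a function $u$ on an interval $I$ is a piecewise polynomial, not necessarily continuous, that has at most $N$ pieces of degree at most $d$ and is within $\eta$ of $u$ almost everywhere. Let $N_d(\epsilon)$ be the least $N$ such that every component of every trajectory has an $(N,d,\epsilon)$-net.

Fix $d\ge1$, the step length $h=2^{-d-6}$, and a power of two $\epsilon<h$. To approximate a trajectory $x$ on $[0,h]$, we start with the constant function $p=x(0)$ and with $\eta=h$. While $\eta>\epsilon$, we perform the following round and then halve $\eta$.
\begin{enumerate}
\item \emph{Choose actions.} For each $l$, compute an action optimising $\bQ_{l,a}p(t)$ as a piecewise constant function of $t$. Round the switching points so finely that the resulting $\sigma$ is optimal for $p$ in all locations, outside a set of times of measure at most $h\eta/8$.
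\item \emph{Integrate.} Put $\tilde p(l,t)=x(l,0)+\int_0^t\bQ_{l,\sigma(l,s)}p(s)\,ds$.
\item \emph{Compress.} For each $l$, start with $J=[0,h]$. Interpolate $\tilde p(l,\cdot)$ at $d+1$ equidistant points of $J$, including its ends. Accept the interpolant if it is within $\eta/8$ of $\tilde p(l,\cdot)$ on $J$, and otherwise recurse on both halves of $J$. Round the coefficients of the accepted polynomials, changing them by at most $\eta/8$ as functions. They form the new $p(l,\cdot)$.
\end{enumerate}
Finally, we run Step 1 once more to obtain the strategies.

\begin{lemma}\label{lem:step}
The output satisfies $\|p-x\|\le\epsilon$ on $[0,h]$ and
\[
\int_0^h\max_l|\bQ_{l,\sigma(l,t)}x(t)-\Phi(x(t))(l)|\,dt\le\epsilon .
\]
With $N=N_d(h\epsilon)$ and $\beta=\log(m/\epsilon)$, the running time is $mN\beta^{O(1)}$ for fixed $d$, and $(mN\beta)^{O(1)}$ uniformly in $d$.
\end{lemma}

Chaining these steps gives the following bound.

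\begin{lemma}\label{lem:global}
Let $N=N_d(2^{-2d-16}\pi/T)$. The game can be solved in time $mTN\log^{O(1)}(mT/\pi)$ for fixed $d$, and in time $T\,(2^dmN\log(2T/\pi))^{O(1)}$ uniformly in $d$.
\end{lemma}

\subsection{Nets of Degree Three}

To bound $N_d$, we approximate the \emph{second derivative} of a trajectory. We use three elementary facts.
\begin{itemize}
\item[(F1)] If $u$ is Lipschitz and $\dot u$ has an $(N,d,\eta)$-net on $I$, then $u$ has an $(N+|I|/\ell,d+1,\eta\ell)$-net for each $\ell>0$: cut the pieces to length at most $\ell$, and integrate on each. Integrating twice on these pieces gives error $\eta\ell^2$.
\item[(F2)] If $u(t)+ct$ is monotone and varies by at most $V>0$, then $u$ has a $(\lceil V/(2\delta)\rceil,1,\delta)$-net: cut the range into equal parts.
\item[(F3)] If $F$ is the maximum of finitely many Lipschitz functions $q_a$, then $\dot F=\dot q_a$ almost everywhere on $\{F=q_a\}$. If all $q_a+ct^2/2$ are convex, then $\dot F+ct$ is non-decreasing.
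\end{itemize}
In a location $l$ of the reachability player, (F3) shows that $\ddot x(l,t)+4t$ is non-decreasing, and its values lie in $[-2,6]$. The safety player is symmetric. So (F2) gives:

\begin{lemma}\label{lem:base}
For every trajectory $x$, location $l$ and integer $N\ge1$, the function $\ddot x(l,\cdot)$ has an $(N,1,4/N)$-net.
\end{lemma}

By (F1), $x(l,\cdot)$ has a $(2N,3,4/N^3)$-net, however many actions there are. Thus $N_3(\epsilon)=O(\epsilon^{-1/3})$, and Lemma~\ref{lem:global} applies.

\begin{theorem}\label{thm:three}
A normed Markov game can be solved in time $m\,T\,(T/\pi)^{1/3}\log^{O(1)}(mT/\pi)$.
\end{theorem}

\subsection{Nets of Higher Degree}

Nets for $\ddot x$ give nets for the functions $\ddot q_a$. Since $\ddot x(l,\cdot)$ is the derivative of $\opt_aq_a$, integrating once and taking the envelope gives better nets for $\ddot x$. We need to control the number of pieces that the envelope creates. Comparing all pairs gives a quadratic bound.

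\begin{lemma}\label{lem:pairs}
Let $u_1,\dots,u_w$ be Lipschitz functions on an interval, and let each $\dot u_i$ have a $(1,d,\delta)$-net, where $d\ge1$. Then the derivative of $\max_iu_i$ has a $(3dw^2,d,4\delta)$-net.
\end{lemma}

The exact exponents require a near-linear bound. Davenport--Schinzel theory does not apply directly, because functions that are only close to polynomials can cross arbitrarily often. We show that functions which share the envelope in many places have close second derivatives. Such functions can be bundled, and (F2) approximates the envelope of a bundle at a cost that is independent of its size.

\begin{lemma}\label{lem:envelope}
Fix $d\ge1$ and $\gamma>0$. Let $q_a$ be finitely many functions on $[0,1]$ with $4$-Lipschitz derivatives. Suppose that each $\ddot q_a$ has an $(N_a,d,\eta)$-net, where $0<\eta\le8$, and let $K\ge\sum_aN_a$. Then the derivative of $\max_aq_a$ has a net of degree $d+1$ and error $\eta/K$ with $O(K(K/\eta)^\gamma)$ pieces.
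\end{lemma}

Each application multiplies the number of pieces by about $m$, and divides the error by the \emph{new number of pieces}. Starting from Lemma~\ref{lem:base}, we obtain the following.

\begin{lemma}\label{lem:count}
For fixed $k\ge1$ and $\gamma>0$, and all $\epsilon\le1$,
\[
N_{k+2}(\epsilon)=O\Big(\big(m^{k(k-1)/2}/\epsilon\big)^{1/(k+2)}\,(m/\epsilon)^\gamma\Big).
\]
\end{lemma}

Lemmas~\ref{lem:global} and~\ref{lem:count} together give our main upper bound.

\begin{theorem}\label{thm:main}
For every fixed $k\ge1$ and $\gamma>0$, a normed Markov game can be solved in time
\[
O\Big(m^{1+\frac{k(k-1)}{2k+4}}\cdot T\cdot(T/\pi)^{\frac1{k+2}}\cdot(mT/\pi)^\gamma\Big).
\]
In particular, if $T/\pi\le m^y$ for a fixed $y>0$, it can be solved in time $O(T\,m^{1+\omega(y)+\gamma})$.
\end{theorem}

The function $\omega$ of~\eqref{eq:omega} interpolates linearly between the values $\omega(k(k+5)/2)=k$ for $k=0,1,2,\dots$. Hence $\omega(y)\le\sqrt{2y}$, and at polynomial precision the running time is
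\begin{equation}\label{eq:sqrt2}
O\Big(T\,m^{1+\gamma}\,2^{\sqrt{2\log m\log(T/\pi)}}\Big).
\end{equation}
For higher precision we let the degree grow and use Lemma~\ref{lem:pairs}, whose constants are explicit.

\begin{theorem}\label{thm:general}
Let $b=\log(T/\pi)$. A normed Markov game can be solved in time $m^{O(1)}\,T\,2^{O(\sqrt{b\log(mb)})}$.
\end{theorem}

\section{Lower Bounds}

We now build CTMDPs in which each layer multiplies the number of oscillations of the value function by about $m$, and loses no more amplitude than Lemma~\ref{lem:envelope} predicts. All locations belong to the reachability player, and $G$ is a single absorbing location. Until Theorem~\ref{thm:time} we take $T=1$.

\subsection{Signals}

The scaled values $\hat f=e^tf$ satisfy $\frac{d}{dt}\hat f(l,t)=\max_a\sum_{l'}\bR(l,a,l')\hat f(l',t)$. A \emph{signal} is a function of the form $\hat f(l^+,\cdot)-\hat f(l^-,\cdot)$. A location that moves to $G$ at rate $1$ has scaled value $e^t-1$, so the constant $1$ is a signal.

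Let $u_i=\hat f(l_i^+,\cdot)-\hat f(l_i^-,\cdot)$ be signals for $i=1,\dots,r$. For a vector $\alpha\in[-\frac1{2r},\frac1{2r}]^r$, let \emph{action $\alpha$} move to $l_i^\pm$ at rate $\frac1{2r}\pm\alpha_i$. These rates sum to $1$. The action contributes $\sum_i\alpha_iu_i$ to the maximum above, plus a term that does not depend on $\alpha$. Adding two locations with action sets $X^+$ and $X^-$ therefore proves:

\begin{lemma}\label{lem:gadget}
For non-empty finite sets $X^\pm\subseteq[-\frac1{2r},\frac1{2r}]^r\cap\mathbb Q^r$, we can add a signal $v$ with $v(0)=0$ and
\[
\dot v=\max_{\alpha\in X^+}\sum_i\alpha_iu_i-\max_{\alpha\in X^-}\sum_i\alpha_iu_i ,
\]
using at most $2r(|X^+|+|X^-|)$ new rates.
\end{lemma}

Applying this to the signal $1$ with $X^\pm=\{\pm\frac12\}$ gives $u_0(t)=t$. With $s_+=\max(s,0)$, define
\[
\psi(s)=s_+-(s-1)_+-(s-2)_++(s-4)_++(s-5)_+-(s-6)_+,\qquad\Psi(s)=\int_0^s\psi .
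\]
The function $\Psi$ vanishes outside $(0,6)$, and its values at $0,1,\dots,6$ are $0,\frac12,\frac32,2,\frac32,\frac12,0$. It lies in $[\frac12,\frac32]$ exactly on $[1,2]\cup[4,5]$, where $|\psi|=1$.

For rationals $A,h\in(0,\frac12]$, call a signal $u$ with $u(0)=0$ \emph{$(A,h)$-regular} if $|\dot u|=A/h$ whenever $A/2\le u\le3A/2$. A \emph{rise} of $u$ is an interval of length $h$ on which $u$ grows from $A/2$ to $3A/2$. A \emph{bump} is an interval $[t_0,t_0+6h]$ on which $u(t)=A\Psi((t-t_0)/h)$. Every bump contains a rise. The signal $u_0$ is $(\frac12,\frac12)$-regular and has one rise.

\begin{lemma}\label{lem:teeth}
Let $u$ be $(A,h)$-regular and $n\ge1$. Put $\Delta=A/(6n)$, $\theta_i=A/2+6i\Delta$, $h'=h/(6n)$ and $A'=Ah/(864n^3)$. For each $Z\subseteq\{0,\dots,n-1\}$, at most $32n$ new rates suffice to add the signal
\[
v_Z=A'\sgn(\dot u)\sum_{i\in Z}\Psi\Big(\frac{u-\theta_i}{\Delta}\Big).
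\]
For $Z=\{0,\dots,n-1\}$ this signal is $(A',h')$-regular, and each rise of $u$ splits into $n$ of its bumps.
\end{lemma}

\subsection{Switching Points}

We apply Lemma~\ref{lem:teeth} $k$ times, and add locations in which the best action changes during every bump of the last signal.

\begin{lemma}\label{lem:hard}
Let $k\ge1$, $1\le n_1\le n$ and $N=n_1n^{k-1}$. There is a normed CTMDP of size at most $44kn$, acyclic apart from the loop at $G$, with the following property for $T=1$. If $\pi\le2^{-20k^2}n^{k(k-1)/2}/N^{k+2}$, then every $\pi$-optimal positional strategy has at least $nN/2$ switching points.
\end{lemma}

\begin{theorem}\label{thm:lower}
Let $T=1$ and let $m$ be sufficiently large. There are normed CTMDPs of size at most $m$ in which every $\pi$-optimal positional strategy has
\begin{enumerate}
\item $\Omega(m^{1+\omega(y)})$ switching points, if $\pi=m^{-y}$ for a fixed $y>0$;
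\item $2^{\Omega(\sqrt{\log m\log(1/\pi)})}$ switching points, if $2\log m\le\log(1/\pi)\le m$.
\end{enumerate}
\end{theorem}

An algorithm that solves these CTMDPs must write down the switching points. So the first part matches Theorem~\ref{thm:main} up to $m^\gamma$, and the second matches Theorem~\ref{thm:general} up to the constant in the exponent.

\subsection{Values and Long Time Bounds}

One might hope to do much better when no strategy is required. The Strong Exponential Time Hypothesis (SETH)~\cite{IP} states that for every $\delta>0$ there is a $w$ such that $w$-SAT with $V$ variables cannot be decided in time $O(2^{(1-\delta)V})$. By letting nested bumps enumerate truth assignments, we show that it makes the constant in~\eqref{eq:sqrt2} optimal.

\begin{theorem}\label{thm:seth}
Assume SETH. For all $c,\gamma>0$ there is a $y$ such that no algorithm approximates the values of normed CTMDPs with $T=1$ to every precision $\pi\ge m^{-y}$ in time $O\big(m^c\,2^{(\sqrt2-\gamma)\sqrt{\log m\log(1/\pi)}}\big)$.
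\end{theorem}

Finally, a nearly linear dependence on $T$ is needed whenever the exponent of $1/\pi$ is small.

\begin{theorem}\label{thm:time}
For every fixed $r\ge1$ and infinitely many $T$, there are a normed CTMDP of size $O(T^{1/r})$ and a precision $\pi=\Omega(T^{-2})$ for which every $\pi$-optimal positional strategy has $\Omega(T)$ switching points. Hence an algorithm that solves CTMDPs in time $m^{O(1)}T^\alpha\pi^{-\alpha'}$, with $\alpha'\ge0$, has $\alpha+2\alpha'\ge1$.
\end{theorem}

\section{Conclusion}

For time bound $1$ and precision $m^{-y}$, constructing near-optimal control takes time $m^{1+\omega(y)+o(1)}$ in the worst case, for games and for CTMDPs alike. Three questions remain open here. For the value alone, or for strategies in a compressed representation, we have not determined the exact exponent. We have not determined the exact joint dependence on $T$ and $\pi$. Our lower bounds also make no claim of tightness when $\log(1/\pi)>m$. The constants in Theorem~\ref{thm:main} grow quickly with $k$ and $1/\gamma$, and we have not implemented the algorithm.

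\appendix

\section{Proof of Lemma~\ref{lem:stab}}

Each component of $\Phi_t(x)+x$ is a maximum or minimum of weighted averages of $x$, so this map is $1$-Lipschitz. Put $z=e^t(u-v)$ and $\rho=\|\dot v-\Phi_t(v)\|$. Between jumps, $\|\dot z\|\le\|z\|+e^t\rho$ almost everywhere. Hence the derivative of $\|u-v\|=e^{-t}\|z\|$ is at most $\rho$. Integrating and adding the jumps proves the claim. \qed

\section{Proof of Lemma~\ref{lem:step}}

\emph{Error.} We show that $\|p-x\|\le\eta$ at the start of each round. Initially this holds because $\|\dot x\|\le1$. Under this invariant $|\bQ_{l,a}p|\le1+2\eta\le2$, so Step 1 ensures
\begin{equation}\label{eq:loss}
\int_0^h\max_l|\bQ_{l,\sigma(l,t)}p-\Phi(p)(l)|\,dt\le4\cdot h\eta/8=h\eta/2 .
\end{equation}
Since $\|\Phi(p)-\Phi(x)\|\le2\eta$, we get $\|\tilde p-x\|\le3h\eta$. After Step 3 the error is at most $3h\eta+\eta/4\le\eta/2$, as required. In the final call of Step 1 we have $\eta=\epsilon$. Replacing $p$ by $x$ in~\eqref{eq:loss} adds at most $4h\epsilon$, and $5h\epsilon\le\epsilon$.

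\emph{Number of pieces.} For $d+1$ equidistant nodes, the $i$-th Lagrange basis polynomial is bounded by $\binom di$ on $J$. So interpolation increases the maximum norm by a factor of at most $2^d$. Suppose that $x(l,\cdot)$ is within $h\eta$ of a polynomial of degree $d$ on $J$. Then $\tilde p(l,\cdot)$ is within $4h\eta$ of that polynomial, and hence within $(1+2^d)4h\eta\le\eta/8$ of its own interpolant. Thus $J$ is accepted.

It follows that a rejected interval is longer than $h\eta$, and has in its interior a breakpoint of a fixed $(N,d,h\epsilon)$-net for $x(l,\cdot)$. The recursion therefore has depth $O(\beta)$ and rejects at most $N$ intervals at each depth. So $p(l,\cdot)$ has $O(N\beta)$ pieces.

\emph{Running time.} There are $O(\beta)$ rounds. Note that $d\le\beta$, and that $\log N=O(\beta)$ because trajectories are $1$-Lipschitz. The functions $\bQ_{l,a}p$ have $O(mN\beta)$ pieces in total, and are computed by sweeping over the breakpoints of their summands.

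For Step 1 we use the following result~\cite{SA}. The envelope of $K$ polynomials of degree at most $d$, each restricted to an interval, has at most $\lambda_{d+2}(K)$ pieces, and divide and conquer finds it with $O(\lambda_{d+2}(K)\log K)$ primitive operations. Here $\lambda_{d+2}(K)$ is $O(K\log K)$ for fixed $d$, and $O(dK^2)$ in general. A primitive operation isolates and compares real roots of such polynomials and tests signs, which takes time polynomial in $d$ and the coefficient length~\cite{BPR}. There are $2^{O(\beta)}$ switching points in total, so rounding them to $O(\beta)$ bits is fine enough.

At each depth of Step 3 the intervals have disjoint interiors. So for each $l$, this depth needs a number of polynomial sign tests that is linear in $N$ plus the number of pieces of $\tilde p(l,\cdot)$. Accepted polynomials are bounded by $2$ on intervals of length at least $h\eta/2$. Their coefficients are thus $2^{O(d\beta)}$, and rounding them to $O(\beta)$ fractional bits suffices. All breakpoints are dyadic, so the integrals in Step 2 have a common denominator of $\beta^{O(1)}$ bits. Hence all numbers, including $p(h)$, have $\beta^{O(1)}$ bits, and their length does not accumulate over rounds or steps. Both time bounds follow. \qed

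\section{Proof of Lemma~\ref{lem:global}}

Let $\epsilon$ be the largest power of two that is at most $h\pi/(6T)$. Then $h\epsilon\ge2^{-2d-16}\pi/T$. Apply Lemma~\ref{lem:step} on $n=\lceil T/h\rceil\le2T/h$ consecutive intervals. Start the first from $f(0)$, and each later one from the previous $p(h)$, clipped to $[0,1]^L$.

Let $\bar x$ be the concatenation of the exact trajectories from these starting vectors. Its jumps have norm at most $\epsilon$. By Lemma~\ref{lem:stab}, $\|\bar x-f\|\le n\epsilon$. If $\sigma$ is the computed strategy of either player, then Lemmas~\ref{lem:stab} and~\ref{lem:step} give $\|\bar x-f^\sigma\|\le2n\epsilon$. So the distances between $p$, $f$ and $f^\sigma$ are all at most $3n\epsilon\le\pi$. The running time is $n=O(2^dT)$ times that of Lemma~\ref{lem:step}. \qed

\section{Proof of Lemma~\ref{lem:pairs}}

Let $r_i$ be the polynomial that approximates $\dot u_i$. For each pair $i<j$ with $r_i-r_j$ non-constant, cut the interval at the at most $2d$ solutions of $r_i-r_j=\pm3\delta$. On each part, either $|r_i-r_j|\le3\delta$, or $u_i-u_j$ is strictly monotone. In the second case, also cut at the zero of $u_i-u_j$, if there is one. All pairs together create at most $1+\binom w2(4d+1)\le3dw^2$ pieces.

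In each open piece, choose some $u_i$ that is maximal at some point. If $u_j$ is maximal at any point of the piece, then $u_i-u_j$ has a zero in the piece. This excludes the second case, so $|r_i-r_j|\le3\delta$ there. By (F3), $r_i$ is within $4\delta$ of the derivative of the maximum. \qed

\section{Proof of Lemma~\ref{lem:envelope}}

Put $F=\max_aq_a$, $\delta=\eta/(8K)$ and $s=2d+5$. Fix an integer $\kappa\ge2$ with $s\le\kappa^{\gamma/2}$, and let $D$ be the least integer with $\kappa^{-D}\le\delta/4$. Implied constants depend only on $d$ and $\gamma$. Then $s^D$ and $D^3$ are both $O((K/\eta)^{\gamma/2})$.

\emph{Forming bundles.} Consider the tree of closed intervals with root $[0,1]$ and depth $D$, in which each inner node is split into $\kappa$ equal children. An index $a$ is \emph{visible} in $J$ if $q_a=F$ somewhere in $J$. It is \emph{broken} in $I$ if the net for $\ddot q_a$ has a breakpoint in the interior of $I$. We give each node $I$ a set $S_I$ of indices, starting with all indices at the root. At an inner node $I$, we treat each $a\in S_I$ as follows.
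\begin{itemize}
\item If $a$ is not broken in $I$ and is visible in at least $s$ children, it \emph{retires} at $I$. Its \emph{type} is the set of the first $s$ such children.
\item Otherwise, $a$ is put into $S_J$ for every child $J$ in which it is visible.
\end{itemize}
The indices that retire at $I$ with the same type form a \emph{bundle} at $I$, so there are at most $\kappa^s$ bundles at $I$. At a leaf $I$, the set $S_I$ is one bundle if it is non-empty. For a bundle $B$ at $I$, let $F_B=\max_{a\in B}q_a$ on $I$.

Let $M_i$ be the sum of $|S_I|$ over the nodes of depth $i$. At each depth there are at most $K$ pairs $(a,I)$ with $a$ broken in $I$. Hence $M_0\le K$ and $M_{i+1}\le sM_i+\kappa K$. The total size of all bundles is therefore at most $\sum_iM_i=O(Ks^D)$.

\emph{Bundles at inner nodes.} Let $a,a'$ lie in a bundle $B$ at an inner node $I$. In each of the $s$ children of their type, $q_a-q_{a'}$ takes a non-negative and a non-positive value, and so has a zero. Taking every second of these children gives $d+3$ zeros at mutual distance at least $|I|/\kappa$.

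Neither index is broken in $I$. Integrating twice, we can write $q_a-q_{a'}=r+g$ on $I$, where $r$ is a polynomial of degree at most $d+2$, $|\ddot g|\le2\eta$ and $|g|\le\eta|I|^2$. Thus $|r|\le\eta|I|^2$ at the $d+3$ zeros. Rescale $I$ to $[0,1]$ and apply Lagrange interpolation at these points. This gives $|\ddot r|=O(\eta)$ in the original scale. So for a constant $C$ we have on $I$
\[
|\ddot q_a-\ddot q_{a'}|\le C\eta,\qquad|\dot q_a-\dot q_{a'}|\le C\eta|I|,
\]
where the second bound follows from the first by Rolle's theorem.

Fix $a'\in B$ and put $H=F_B-q_{a'}$. By (F3), $\dot H+C\eta t$ is non-decreasing, and it varies by at most $3C\eta|I|$. By (F2), $\dot H$ has a net of error $\delta$ with $O(1+K|I|)$ pieces. By (F1), so does $\dot q_{a'}$, with degree $d+1$. Hence $\dot F_B$ has an $(O(1+K|I|),d+1,2\delta)$-net.

\emph{Bundles at leaves.} Here $|I|\le\delta/4$. The function $\dot F_B+4t$ is non-decreasing, and almost everywhere equals one of the functions $\dot q_a+4t$ with $a\in B$. Each of these varies by at most $8|I|\le2\delta$. So the values of $\dot F_B+4t$ lie in a union of $|B|$ intervals of length $2\delta$. Cutting the range at their ends gives an $(O(|B|),1,2\delta)$-net for $\dot F_B$.

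\emph{Combining the bundles.} The lengths $|I|$, summed over all bundles at inner nodes, total at most $D\kappa^s$. So all the nets together have $P=O(Ks^D+KD)$ pieces. Cut $[0,1]$ at the ends of all these pieces. Each of the $O(P)$ resulting open intervals lies in the domains of at most $D\kappa^s+1$ bundles, and is disjoint from the other domains.

On such an interval, $F$ is the maximum of the corresponding $F_B$. Indeed, if $q_a(t)=F(t)$, then $a$ is visible in every node containing $t$, so it is passed down a chain of such nodes until it joins a bundle. Now apply Lemma~\ref{lem:pairs} on each interval. The resulting net has degree $d+1$, error $8\delta=\eta/K$, and $O(PD^2)=O(Ks^DD^3)=O(K(K/\eta)^\gamma)$ pieces. \qed

\section{Proof of Lemma~\ref{lem:count}}

For an integer $n_1\ge1$, put $n_j=n_1m^{j-1}$ and $\eta_j=4/(n_1\cdots n_j)$. We claim that, for all $j\le k$ and every $\gamma'>0$, each $\ddot x(l,\cdot)$ has a net of degree $j$ and error $\eta_j$ with $O(n_j(mn_1)^{\gamma'})$ pieces. For $j=1$ this is Lemma~\ref{lem:base}.

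Suppose the claim holds for $j$, with a bound $N'\ge n_j$ on the number of pieces. Fix $l$, and let action $a$ have $m_a$ non-zero rates there. Then $q_a$ is a combination of at most $2m_a$ components of $x$, with coefficients of total absolute value at most $2$. So $\ddot q_a$ has a $(2m_aN',j,2\eta_j)$-net. Apply Lemma~\ref{lem:envelope} with $K=2mN'$, negating the $q_a$ if $l$ belongs to the safety player. We obtain a net for $\ddot x(l,\cdot)$ of degree $j+1$ and error $2\eta_j/K\le\eta_{j+1}$. We have $K/\eta_j=O((mn_1)^c)$ for a constant $c$ depending on $k$, and the exponents in the hypothesis and in Lemma~\ref{lem:envelope} can be taken arbitrarily small. This proves the claim for $j+1$.

By (F1) with $\ell=1/n_k$, each $x(l,\cdot)$ has a net of degree $k+2$ with $O(n_k(mn_1)^{\gamma'})$ pieces and error
\[
\eta_k/n_k^2=4m^{k(k-1)/2}/n_k^{k+2}.
\]
Put $W_k=(m^{k(k-1)/2}/\epsilon)^{1/(k+2)}$. If $W_k\ge m^{k-1}$, take $n_1=\lceil2W_k/m^{k-1}\rceil$. Then $2W_k\le n_k\le3W_k$, so the error is at most $\epsilon$, and the lemma follows for small enough $\gamma'$.

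Otherwise $k\ge2$, and the identity $W_k^{k+2}=m^{k-1}W_{k-1}^{k+1}$ shows that $W_{k-1}<W_k$. Since $N_{k+2}\le N_{k+1}$, the lemma follows by induction on $k$. \qed

\section{Proof of Theorem~\ref{thm:general}}

Put $k=4+\lceil\sqrt{2b/\log(mb)}\rceil$ and $n=30k(m\lceil b\rceil)^3$. We show for $j\le k$ that each $\ddot x(l,\cdot)$ has an $(n^{j-1},j,\eta_j)$-net, where $\eta_j=4n^{-(j-1)(j-2)/2}$. The case $j=1$ is Lemma~\ref{lem:base}.

For the step, overlay the nets of all $|L|\le m$ locations and a grid of mesh $1/(8n^{j-1})$. This gives at most $(m+8)n^{j-1}$ intervals. On each, every $\dot q_a$ is within $\eta_j/(4n^{j-1})$ of a polynomial of degree $j+1$. Lemma~\ref{lem:pairs} then gives a net for $\ddot x(l,\cdot)$ with error $\eta_j/n^{j-1}=\eta_{j+1}$ and at most $3(j+1)m^2(m+8)n^{j-1}\le n^j$ pieces.

By (F1), each $x(l,\cdot)$ has a $(2n^{k-1},k+2,4n^{-(k-1)(k+2)/2})$-net. Since $k\ge5$ and $\log n\ge7+\log(mb)$,
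\[
\tfrac12(k-1)(k+2)\log n\ge\tfrac12k^2\big(7+\log(mb)\big)\ge2k+22+b .
\]
So the error is at most $2^{-2(k+2)-16}\pi/T$, and Lemma~\ref{lem:global} with $d=k+2$ gives time $T\,n^{O(k)}$. This is the claimed bound, because $\log n=O(\log(mb))$. \qed

\section{Proof of Lemma~\ref{lem:teeth}}

Define
\[
\phi(z)=\frac{\Delta}{24n}\sum_{i\in Z}\psi\Big(\frac{z-\theta_i}\Delta\Big).
\]
Expanding $\psi$ gives $\phi=\phi^+-\phi^-$, where each of $\phi^\pm$ is a sum of at most $3n$ terms $(z-\theta)_+/(24n)$ with $0\le\theta\le1$. So each is the maximum of at most $3n+1$ affine functions whose two coefficients lie in $[-\frac14,\frac14]$. Lemma~\ref{lem:gadget}, applied to the signals $u$ and $1$, adds a signal $v$ with $v(0)=0$ and $\dot v=\phi(u)$. It uses at most $8(3n+1)\le32n$ rates.

We check that $v=v_Z$. Outside the open window $A/2<u<3A/2$, both $v_Z$ and $\phi(u)$ vanish. Signals are continuously differentiable, so $u$ lies in the window on finitely many intervals, on each of which $\dot u$ is constantly $A/h$ or $-A/h$. Thus $v_Z$ is continuous, and on these intervals
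\[
\dot v_Z=\frac{A'A}{h\Delta}\sum_{i\in Z}\psi\Big(\frac{u-\theta_i}\Delta\Big)=\phi(u),
\]
because $A'A/(h\Delta)=A'/h'=\Delta/(24n)$. As $v_Z(0)=0$, we have $v=v_Z$.

At any time, at most one summand of $v_Z$ is non-zero. If $A'/2\le v_Z\le3A'/2$, that summand lies in $[\frac12,\frac32]$, so $|\psi|=1$ there and $|\dot v_Z|=A'/h'$. On a rise of $u$, the argument $(u-\theta_i)/\Delta$ runs from $0$ to $6$ at speed $1/h'$, for $i=0,\dots,n-1$ in turn. These are the $n$ bumps. \qed

\section{Proof of Lemma~\ref{lem:hard}}

Starting from $u_0$, apply Lemma~\ref{lem:teeth} with the full set $Z$, first with parameter $n_1$ and then $k-1$ times with parameter $n$. This gives $(A_j,h_j)$-regular signals $u_j$, and $u_k$ has $N$ bumps with disjoint interiors. Solving the recurrences from $A_0=h_0=\frac12$ gives
\begin{equation}\label{eq:amp}
h_k=\frac1{2\cdot6^kN},\qquad A_k=\frac1{2\cdot1728^k\cdot6^{k(k-1)/2}}\cdot\frac{n^{k(k-1)/2}}{N^{k+2}} .
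\end{equation}
Add $n$ test locations, each with the two actions $\pm(\frac14,-\frac{A_k}4)$ over the signals $(u_k,1)$. Let $\nu$ be uniform on them. The total size is at most $4+32kn+8n\le44kn$.

Let $\sigma$ be a positional strategy and $z$ a test location. Since $f^\sigma\le f$,
\[
e\,f^\sigma(z,1)\le\int_0^1\sum_{l'}\bR(z,\sigma(z,t),l')\hat f(l',t)\,dt,
\]
whereas $e\,f(z,1)$ is the integral of the maximum over both actions. The two actions differ by $|u_k-A_k|/2$, and the sign of $u_k-A_k$ determines which is better. Each bump contains an interval of length $h_k$ with $u_k\le A_k/2$, and another with $u_k\ge3A_k/2$. So every bump in whose interior $\sigma(z,\cdot)$ does not switch contributes at least $A_kh_k/(4e)$ to $f(z,1)-f^\sigma(z,1)$.

If $\sigma$ has fewer than $nN/2$ switching points, this happens for more than $nN/2$ pairs of a test location and a bump. The loss from $\nu$ then exceeds $NA_kh_k/(8e)=A_k/(16e\cdot6^k)$. By~\eqref{eq:amp} and $32e\cdot6\cdot1728<2^{20}$, this is at least $2^{-20k^2}n^{k(k-1)/2}/N^{k+2}$. \qed

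\section{Proof of Theorem~\ref{thm:lower}}

For the first part, choose $k$ with $(k-1)(k+4)/2<y\le k(k+5)/2$. Then $\omega=\omega(y)$ satisfies $(k+2)\omega=y+k(k-1)/2$ and $k-1<\omega\le k$. Put $n=\lfloor m/(44k)\rfloor$ and $n_1=\lfloor cm^{\omega-k+1}\rfloor$ for a small constant $c>0$. For large $m$ we have $1\le n_1\le n$, $N=\Theta(m^\omega)$ and $N\le cm^\omega$. Hence
\[
n^{k(k-1)/2}/N^{k+2}\ge(88k)^{-k(k-1)/2}c^{-(k+2)}m^{-y}\ge2^{20k^2}m^{-y}
\]
if $c$ is small enough. Lemma~\ref{lem:hard} gives $nN/2=\Omega(m^{1+\omega})$ switching points.

For the second part, put $k=\lfloor\sqrt{\log(1/\pi)/(2\log m)}\rfloor$ and $n=n_1=\lfloor\sqrt m/44\rfloor$. Then $1\le k\le\sqrt m$, so the size is at most $m$. For $\log m\ge40$, the threshold in Lemma~\ref{lem:hard} is
\[
2^{-20k^2}n^{-k(k+5)/2}\ge2^{-20k^2}m^{-3k^2/2}\ge m^{-2k^2}\ge\pi .
\]
We obtain $n^{k+1}/2=2^{\Omega(k\log m)}$ switching points. \qed

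\section{Proof of Theorem~\ref{thm:seth}}

We may assume $c\ge1$ and $\gamma<1$. Fix $k$ so large that
\[
\xi=c/k+(1-\gamma/\sqrt2)\sqrt{1+7/k}<1,
\]
and put $y=k(k+7)/2+1$. Take a $w$-CNF formula with $V$ variables, padded so that $k$ divides $V$. Split the variables into $k$ equal groups, and identify the assignments of each group with $\{0,\dots,n-1\}$, where $n=2^{V/k}$.

Build $u_1,\dots,u_k$ as in Lemma~\ref{lem:hard}, with $n_1=n$. For each literal $\ell$ of group $j$, let $v_\ell$ be the signal $v_Z$ that Lemma~\ref{lem:teeth} builds from $u_{j-1}$, where $Z$ is the set of assignments that satisfy $\ell$. For each clause $C$, let $\alpha_C\in\mathbb Q^{2V}$ have the entry $-1/(4V)$ at the literals of $C$, and $0$ elsewhere. Apply Lemma~\ref{lem:gadget} to the $2V$ signals $v_\ell$, with $X^-=\{\alpha_C\mid C\text{ a clause}\}$ and $X^+=X^-\cup\{0\}$. The resulting signal satisfies
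\[
\dot v=\frac1{4V}\max\Big(0,\ \min_C\sum_{\ell\in C}v_\ell\Big).
\]

Complementary literals have disjoint sets $Z$, so their signals are never non-zero at the same time. If $\dot v(t)>0$, then the literals with $v_\ell(t)>0$ are consistent and meet every clause. So $v(1)=0$ if the formula is unsatisfiable.

Now let $(i_1,\dots,i_k)$ be a satisfying assignment. Take bump $i_1$ of $u_1$ in the rise of $u_0$, then bump $i_2$ of $u_2$ in the rise of that bump, and so on. On the rise of the last bump, which has length $h_k$, each true literal of group $j$ has $v_\ell=u_j\ge A_j/2\ge A_k/2$, and each false literal has $v_\ell=0$. Hence $v(1)\ge A_kh_k/(8V)$.

The number $v(1)/e$ is the difference between the values of two locations. Approximating both to precision $\pi=A_kh_k/(100V)$ therefore decides satisfiability. For fixed $k$ and $w$, the CTMDP has size $n\le m\le nV^{O(1)}$ and can be built in time $nV^{O(1)}$. By~\eqref{eq:amp}, $\log(1/\pi)=(k(k+7)/2+o(1))\log n$, so $\pi\ge m^{-y}$ for large $V$. The supposed algorithm would decide $w$-SAT in time $2^{(\xi+o(1))V}$. Since $\xi<1$ does not depend on $w$, this contradicts SETH. \qed

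\section{Proof of Theorem~\ref{thm:time}}

Here we use unscaled differences $f(l^+,\cdot)-f(l^-,\cdot)$. For these, the construction of Lemma~\ref{lem:gadget} gives the same equation with $\dot v+v$ on the left. Put $T=8(8n)^r$ for an integer $n\ge1$. An absorbing non-goal location provides the constant $1$. A location that moves to $G$ at rate $1/T$, and otherwise loops, provides $u_0=1-e^{-t/T}$.

Put $A_j=\frac14(128n^2)^{-j}$ and $\Lambda_j=(16n)^{-j}/T$, so that $\Lambda_j\le A_j/2$ for $j\le r$. Let $\phi_j$ vanish outside $[A_j,2A_j]$, and consist there of $n$ equal triangles with slopes $\pm1/(16n)$. Their height is $4A_{j+1}$. As in Lemma~\ref{lem:teeth}, $O(n)$ rates suffice to add $u_{j+1}$ with $u_{j+1}(0)=0$ and $\dot u_{j+1}=\phi_j(u_j)-u_{j+1}$.

Suppose that $u_j$ is $\Lambda_j$-Lipschitz, as $u_0$ is. Then $g=\phi_j(u_j)-u_{j+1}$ satisfies $g(0)=0$ and $|\dot g+g|\le\Lambda_{j+1}$, so $|g|\le\Lambda_{j+1}$. Thus $u_{j+1}$ is $\Lambda_{j+1}$-Lipschitz and is within $A_{j+1}/2$ of $\phi_j(u_j)$. Whenever $u_j$ climbs from $A_j$ to $2A_j$, the function $u_{j+1}$ therefore climbs $n$ times from at most $A_{j+1}/2$ to at least $3A_{j+1}$. Since $u_0(T)>2A_0$, we find $n^r$ such climbs of $u_r$, on intervals with disjoint interiors. By the Lipschitz bound, $u_r\le A_r$ during the first time unit of each, and $u_r\ge2A_r$ during the last.

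Add an initial location with the actions $\pm(\frac14,-\frac{3A_r}8)$ over $(u_r,1)$, but divide their rates by $T$ and put the remainder on a self-loop. Its value is the integral of the better action's payoff against the weight $e^{-(T-t)/T}/T\ge1/(eT)$. As in Lemma~\ref{lem:hard}, each climb without a switch loses at least $A_r/(4eT)$. So a strategy with fewer than $n^r/2=\Theta(T)$ switching points loses more than $n^rA_r/(8eT)=\Theta(T^{-2})$. The size is $O(n)=O(T^{1/r})$. The last claim follows by letting $r$ grow. \qed

\end{document}
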